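# A Short Proof That PHOBIC's Bucket Sizes Are Optimal

Claude

*Autonomous unpublished manuscript*

## Abstract

A minimal perfect hash function assigns the numbers $1,\dots,n$ bijectively to $n$ given keys. A popular construction splits the keys into buckets of average size $\lambda$ and places one bucket at a time by trying seeds. For their method PHOBIC, Hermann, Lehmann, Pibiri, Sanders and Walzer determined how keys should be distributed among the buckets. Small perturbations of $\beta_*(x)=x+(1-x)\ln(1-x)$ bring the exponent of the work per key arbitrarily close to $\lambda$, while every fixed function other than $\beta_*$ gives a larger exponent.

We give a simpler proof. The original upper bound treats small, medium and large buckets by different estimates. We replace all three by one application of Jensen's inequality. The resulting bound is stronger and holds for every $\lambda$. One further paragraph shows that $\beta_*$ itself needs only $O(e^\lambda)$ work per key, apart from buckets of size 1. This answers a question of Hermann et al.

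## 1 Introduction

A *minimal perfect hash function* (MPHF) for a set of $n$ keys is a data structure that represents some bijection from the keys to $[n]:=\{1,\dots,n\}$. Since any bijection will do, a constant number of bits per key suffices. This paper is about the time needed to find such a function.

**Perfect Hashing Through Bucket Placement.** The keys are first hashed to about $n/\lambda$ buckets, which are then handled from largest to smallest. For each bucket, seeds are tried until one sends its keys to distinct free positions in $[n]$. Only the seeds are stored. Free positions become scarce towards the end, so it pays to make the bucket sizes uneven. The main result of Hermann et al. [5] identifies the best way of doing so. It consists of a lower bound and a matching upper bound.

**Contribution.** We give a self-contained proof of both bounds. Most of the effort in [5] goes into the upper bound, specifically into a "Deadline Lemma" that distinguishes four ranges of bucket sizes. Its proof uses Poisson approximation, a theorem on Poisson medians, a custom Poisson tail bound, and several requirements that $\lambda$ be large.

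Our main contribution (Lemma 6) is a single inequality, valid for all bucket sizes, that needs none of these tools. Of the four ranges, only the routine bound on the largest bucket remains. The inequality also yields the exact exponent of the work for every bucket assignment function, including $\beta_*$. For the lower bound we keep the idea of [5], make its estimates explicit, and remove the separate treatment of degenerate functions.

## 2 Related Work

We only discuss bucket placement. The survey [7] covers other approaches.

**Fixed Distributions.** FCH [2] and PTHash [10] use two classes of buckets with different expected sizes. Hash-and-displace [9] and CHD [1] assign keys to buckets uniformly.

**Optimized Distributions.** Bucket assignment functions, the function $\beta_*$ and its perturbation come from PHOBIC [5]. PtrHash [3] uses polynomial approximations of $\beta_*$. Hermann et al. [4] rederive $\beta_*$ by equalizing success probabilities and carry this rule over to $k$-perfect hashing, where they assume its optimality without proof. We know of no proof of optimality other than that of [5].

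**Techniques.** Besides the model and the plan for the lower bound, we take three ideas from [5]: tracking the load after all buckets of size at least $s$ are placed, comparing expected bucket sizes with derivatives, and using McDiarmid's inequality [8]. No result of [5] is assumed. Expressing a binomial tail through an order statistic is classical, as is changing the measure before applying Jensen's inequality. What is new is their use in this analysis.

## 3 Optimizing Bucket Sizes

We consider $n$ keys, $B=\lceil n/\lambda\rceil$ buckets and fully random hash functions. All parameters other than $n$ and $B$ are fixed while $n$ grows. *With high probability* (whp) means with probability $1-O(n^{-c})$ for some $c>0$. This section states the results, and Appendix A proves them.

### 3.1 Bucket Assignment Functions

A *bucket assignment function* is a continuous map $\gamma:[0,1]\to[0,1]$ with $\gamma(0)=0$ and $\gamma(1)=1$ that has a non-negative, non-decreasing derivative on $(0,1)$. Each key draws a uniform hash $x\in(0,1]$ and joins bucket $\max\{1,\lceil B\gamma(x)\rceil\}$.

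Each bucket therefore owns an interval of hashes on which $\gamma$ rises by exactly $1/B$. We call the length $p_i$ of the $i$th interval the *width* of bucket $i$. Widths are non-increasing in $i$, and bucket $i$ has expected size $np_i$.

**The work of a construction.** Buckets are placed in order of non-increasing actual size. If a bucket of size $s$ is preceded by $\ell$ keys, a seed succeeds with probability

$$q=\prod_{j=\ell}^{\ell+s-1}\Big(1-\frac jn\Big). \tag{1}$$

The *cost* of the bucket is its expected number of hash evaluations, given the bucket sizes. A seed is tested with between $1$ and $s$ evaluations, so the cost lies between $1/q$ and $s/q$.

As in [5], the *work* $w_{n,\lambda}(\gamma)$ is the total cost of all buckets, and $w_{\mathrm{coupon}}$ is the part due to buckets of size 1. Both are random variables determined by the bucket sizes.

### 3.2 An Optimal Bucket Assignment Function

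For $\varepsilon\in(0,1)$ let

$$\beta_*(x)=x+(1-x)\ln(1-x),\qquad \beta_\varepsilon(x)=\varepsilon x+(1-\varepsilon)\beta_*(x).$$

Note that $\beta_*'(x)=-\ln(1-x)$. We compare a bucket assignment function $\gamma$ with $\beta_*$ through

$$\rho(\gamma):=\sup_{x\in(0,1)}\frac{\beta_*'(x)}{\gamma'(x)},$$

where division by $0$ gives $\infty$. A remark in [5] already suggests this ratio for the lower bound.

We have $\rho(\beta_*)=1$ and $\rho(\beta_\varepsilon)=1/(1-\varepsilon)$. Moreover, $\rho(\gamma)>1$ whenever $\gamma\ne\beta_*$. Indeed, if $\rho(\gamma)\le1$, then $\gamma-\beta_*$ is non-decreasing and vanishes at $0$ and $1$, so it is zero.

**Theorem 1.** *Let $\gamma$ be a bucket assignment function and $0<r<\rho(\gamma)$. For all $\lambda\ge\lambda_0(\gamma,r)$ and all sufficiently large $n$,*

$$w_{n,\lambda}(\gamma)\ge n\,e^{r\lambda}+w_{\mathrm{coupon}}\quad\text{whp}.$$

*In particular, if $\gamma\neq\beta_*$, this holds with $r=1+\varepsilon$ for some $\varepsilon>0$.*

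**Theorem 2.** *For all $\varepsilon\in(0,1)$, all $\lambda>0$ and all sufficiently large $n$,*

$$w_{n,\lambda}(\beta_\varepsilon)\le n\,e^{\lambda/(1-\varepsilon)+7}+w_{\mathrm{coupon}}\quad\text{whp}.$$

*In particular, for $\lambda\ge7/\varepsilon$ the bound is $n\,e^{\lambda(1+O(\varepsilon))}+w_{\mathrm{coupon}}$.*

The two "in particular" statements are the two theorems of [5, Section 3.2]. The term $O(\varepsilon)$ refers to $\varepsilon$ bounded away from 1. For example, it is at most $3\varepsilon$ when $\varepsilon\le1/2$. This reading is necessary, since by Theorem 1 the factor $1/(1-\varepsilon)$ cannot be improved.

Hermann et al. leave open whether the perturbation can be dropped. The next theorem shows that it can.

**Theorem 3.** *Let $\gamma$ be a bucket assignment function with $\rho(\gamma)<\infty$. For all $\lambda>0$ and all sufficiently large $n$,*

$$w_{n,\lambda}(\gamma)\le n\,e^{\rho(\gamma)\lambda+8}+w_{\mathrm{coupon}}\quad\text{whp}.$$

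*In particular, $w_{n,\lambda}(\beta_*)\le n\,e^{\lambda+8}+w_{\mathrm{coupon}}$ whp.*

**What we do not prove.** Like [5], we let $n$ be much larger than $\lambda$. The theorems make no prediction for the small partitions used in implementations. We have not optimized the constants 7 and 8.

**Intuition: Why one inequality suffices.** Let $f_s$ be the fraction of keys in buckets of size less than $s$. These keys are still waiting when a bucket of size $s$ is placed, so that bucket needs at most $f_s^{-s}$ seeds in expectation. For $\beta_*$ we therefore want $f_s$ to be at least about $e^{-\lambda/s}$.

A key lies in a bucket of size less than $s$ if the width of its bucket is below a random threshold $U\approx s/n$, the width needed to collect $s-1$ other keys. Under $\beta_*$, the width is below $u$ with probability about $e^{-1/(Bu)}$. Hence $f_s\approx\mathbb E[e^{-1/(BU)}]$, which invites Jensen's inequality. Used directly, it gives about $e^{-\lambda/(s-2)}$, which is too weak for small $s$. Weighting the distribution by $U^2$ first turns $s-2$ into $s$.

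## 4 Conclusion and Future Work

Apart from buckets of size 1, the work per key has exponent $(\rho(\gamma)+o(1))\lambda$ as $\lambda\to\infty$ whenever $\rho(\gamma)$ is finite. The function $\beta_*$ is the unique minimizer of $\rho$. The upper bound rests on three moments of an order statistic. It would be interesting to see whether a similar argument justifies the bucket assignment functions proposed for $k$-perfect hashing [4].

## A Full Proofs

Recall that $f_s$ is the fraction of keys in buckets of size less than $s$. Fix a key and let $W$ be the width of its bucket. Given $W$, that bucket has size $1+\mathrm{Bin}(n-1,W)$. By symmetry among the keys,

$$\mathbb E[f_s]=\Pr[\,1+\mathrm{Bin}(n-1,W)<s\,]. \tag{2}$$

Both bounds use the following two routine facts.

**Observation 4.** *Let $x\in(0,1)$ and $u>0$.*

- *(i) If $\gamma'(x)\ge\frac1{Bu}$, then $\Pr[W\le u]\ge1-x-u$.*
- *(ii) If $\gamma'(x)\le\frac1{Bu}$, then $\Pr[W\ge u]\ge x-u$.*

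*Proof.* The function $\gamma$ rises by $1/B$ on each bucket's interval, and $\gamma'$ is non-decreasing. In (i), every interval thus meets $[x,1]$ in length at most $u$, and at most one interval straddles $x$. In (ii), every interval inside $[0,x]$ has length at least $u$. An interval straddling $x$ either has length at least $u$ as well or covers less than $u$ of $[0,x]$. ∎

**Lemma 5.** *For every bucket assignment function, the following hold whp.*

- *(i) For all $s\le n^{1/5}$ we have $|f_s-\mathbb E[f_s]|\le n^{-1/4}$.*
- *(ii) Every bucket $i$ with more than $n^{1/5}$ keys has fewer than $6np_i$ keys.*

*Proof.* (i) McDiarmid's inequality [8] concerns a function of $n$ independent variables that changes by at most $d$ when one variable changes. It bounds the probability of a deviation of at least $\tau$ from the mean by $2\exp(-2\tau^2/(nd^2))$.

Removing a key lowers the number of keys in buckets of size at least $s$ by between $0$ and $s$. Reinserting it raises that number by between $0$ and $s$. So we may take $d=s/n$ and $\tau=n^{-1/4}$, giving failure probability at most $2\exp(-2n^{1/10})$. Take a union bound over $s$.

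(ii) Let $k=\lceil\max\{6np_i,n^{1/5}\}\rceil$. Bucket $i$ has at least $k$ keys with probability at most $\binom nk p_i^k\le(enp_i/k)^k\le2^{-n^{1/5}}$. Take a union bound over $i$. ∎

### A.1 Proof of Theorem 1

Since $r<\rho(\gamma)$, there are $x\in(0,1)$ and $t>0$ with $t\beta_*'(x)>r$ and $t\gamma'(x)<1$. Choose $\delta>0$ so small that

$$z:=x-3\delta>0,\qquad t\beta_*'(z)>r,\qquad (t+\delta)\gamma'(x)\le1.$$

Let $s=\lceil t\lambda\rceil$ and $u=(t+\delta)/B$. We show that buckets of size at least $s$ fill the table well beyond load $z$, and that this is expensive.

Observation 4(ii) gives $\Pr[W\ge u]\ge x-u$. For large $n$, the variable $1+\mathrm{Bin}(n-1,u)$ has mean at least $(t+\delta)\lambda$ and variance at most $(t+\delta)\lambda$. By Chebyshev's inequality, it is less than $s$ with probability at most $(t+\delta)/(\delta^2\lambda)$. This is at most $\delta/2$ for large $\lambda$. Now (2) gives $\mathbb E[f_s]\le1-x+u+\delta/2$, so by Lemma 5(i), whp

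$$1-f_s\ge x-\delta=z+2\delta .$$

Call a key *late* if its bucket has size at least $s$ and at least $zn$ keys precede it in the placement order. There are at least $2\delta n-1$ late keys. At most one bucket contains both late and other keys. So for large $n$, at least $\delta n$ late keys lie in buckets that have at least $s$ late keys.

By (1), a bucket with $k\ge s\ge t\lambda$ late keys costs at least

$$(1-z)^{-k}=e^{k\beta_*'(z)}\ge e^{k(\beta_*'(z)-r/t)}\,e^{r\lambda}\ge\frac k\delta\,e^{r\lambda}.$$

The last step holds for large $\lambda$ because $\beta_*'(z)-r/t$ is a positive constant. Together these buckets cost at least $ne^{r\lambda}$. Since $s\ge2$ for large $\lambda$, none of them counts towards $w_{\mathrm{coupon}}$. ∎

### A.2 Proof of Theorem 2

The following inequality takes the place of the Deadline Lemma of [5].

**Lemma 6 (Free Space Lemma).** *Let $\rho=\rho(\gamma)<\infty$ and let $n$ be so large that $B\ge\rho$. Then for all $2\le s\le n$,*

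$$\mathbb E[f_s]\ge e^{-(\rho\lambda+6)/s}-\frac sn .$$

We first derive the theorem and then prove the lemma.

*Proof of Theorem 2.* Consider any $\gamma$ with $\rho=\rho(\gamma)<\infty$, and assume the events of Lemma 5. For $2\le s\le n^{1/5}$, Lemma 6 gives

$$f_s\ge e^{-(\rho\lambda+6)/s}-2n^{-1/4}\ge e^{-(\rho\lambda+6)/s}\big(1-O(n^{-1/4})\big),$$

where the hidden constant depends only on $\rho\lambda$. Since $sn^{-1/4}\le n^{-1/20}$, for large $n$ we get $f_s^{\,s}\ge e^{-\rho\lambda-7}$ for all these $s$.

While a bucket of size $s$ is placed, the $nf_s$ keys of smaller buckets are still waiting. Every factor in (1) is therefore at least $f_s$, and the bucket costs at most $sf_s^{-s}$. As the bucket sizes sum to $n$,

$$\text{the buckets with sizes in }[2,n^{1/5}]\text{ cost at most }n\,e^{\rho\lambda+7}\text{ in total.} \tag{3}$$

Now take $\gamma=\beta_\varepsilon$, so that $\rho=1/(1-\varepsilon)$. From $\beta_\varepsilon'\ge\varepsilon$ we get $np_i\le\lambda/\varepsilon$ for all $i$. By Lemma 5(ii), for large $n$ no bucket has more than $n^{1/5}$ keys. Thus (3) accounts for all work except $w_{\mathrm{coupon}}$. ∎

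#### A.2.1 Proof of the Free Space Lemma

Draw $n-1$ independent uniform points in $[0,1]$, independently of $W$, and let $U$ be the $(s-1)$th smallest. The number of points below $W$ is $\mathrm{Bin}(n-1,W)$, and it is less than $s-1$ exactly if $W\le U$. So (2) says $\mathbb E[f_s]=\Pr[W\le U]$.

The variable $U$ has distribution $\mathrm{Beta}(s-1,n-s+1)$, whose first moments $m_j=\mathbb E[U^j]$ are (see e.g. [6])

$$m_1=\frac{s-1}{n},\qquad m_2=m_1\cdot\frac{s}{n+1},\qquad m_3=m_2\cdot\frac{s+1}{n+2}.$$

Let $c=\rho/B$. For $u>0$, the point $x=1-e^{-c/u}$ satisfies $\gamma'(x)\ge\beta_*'(x)/\rho=\frac1{Bu}$. Observation 4(i) gives $\Pr[W\le u]\ge e^{-c/u}-u$. Averaging over $u=U$ yields

$$\mathbb E[f_s]\ge\mathbb E[e^{-c/U}]-\frac sn. \tag{4}$$

Let $V$ have the density of $U$ multiplied by $u^2/m_2$. Then

$$\mathbb E[V]=\frac{m_3}{m_2}=\frac{s+1}{n+2},\qquad \mathbb E[1/V]=\frac{m_1}{m_2}=\frac{n+1}{s}.$$

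The map $(a,b)\mapsto a^{-2}e^{-cb}=\exp(-2\ln a-cb)$ is convex for $a>0$, being the exponential of a convex function. Jensen's inequality for the pair $(V,1/V)$ gives

$$\mathbb E[e^{-c/U}]=m_2\,\mathbb E\big[V^{-2}e^{-c/V}\big]\ \ge\ \frac{m_2}{\mathbb E[V]^2}\,e^{-c\,\mathbb E[1/V]}\ \ge\ \frac{s(s-1)}{(s+1)^2}\,e^{-c(n+1)/s}.$$

Finally, $c(n+1)\le\rho\lambda+1$ and $\frac{(s+1)^2}{s(s-1)}=\big(1+\frac1s\big)\big(1+\frac2{s-1}\big)\le e^{5/s}$. Substituting into (4) proves the lemma. ∎

### A.3 Proof of Theorem 3

This section is not needed for Theorems 1 and 2. Let $\rho=\rho(\gamma)$ and assume the events of Lemma 5. By (3), it suffices to show that buckets with more than $n^{1/5}$ keys cost $o(n)$ in total.

Fix $s>n^{1/5}$ and let $u=s/(6n)$. The buckets of width greater than $u$ cover an initial interval $[0,\sigma]$ of hashes, and there are at most $\sigma/u$ of them. Since $\gamma'(x)\ge\beta_*'(x)/\rho\ge x/\rho$, we have

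$$\frac{\sigma^2}{2\rho}\le\gamma(\sigma)\le\frac{\sigma}{Bu},\qquad\text{hence}\qquad\sigma\le\frac{12\rho\lambda}{s}.$$

By Lemma 5(ii), every bucket $i$ with at least $s$ keys is among these buckets and has fewer than $6np_i$ keys. Therefore

$$1-f_s\le6\sigma\le\frac{72\rho\lambda}{s}.$$

In particular, at most $72\rho\lambda\,n^{4/5}$ keys lie in buckets with more than $n^{1/5}$ keys. Using $1-y\ge e^{-2y}$ for $0\le y\le\frac12$, for large $n$ such a bucket of size $s$ costs at most $f_s^{-s}\le e^{144\rho\lambda}$ per key. The total is $O(n^{4/5})=o(n)$, as required. ∎
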